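\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{Coupling Bertoin's and Aldous--Pitman's representations\\ of all eternal additive coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every extreme eternal additive coalescent can be obtained by logging an inhomogeneous continuum random tree (ICRT), or by adding a drift to the excursion of a process with exchangeable increments. Kortchemski \& Thévenin coupled these two constructions in the Brownian case. We couple them for every ICRT, compact or not, for stable trees and for all compact Lévy trees. The coupling is a bijection between the tree with its Poissonian rain and the excursion with an independent sequence of uniform variables. It rests on a version of Prim's order which exists on any continuum tree. In this generality, the fragmentation is represented by an integrable function if and only if the mass measure has finite $1$-energy.
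\end{abstract}

\section{Introduction}

\paragraph{Logging continuum trees.} By a \emph{continuum tree} we mean a complete separable rooted real tree $(T,d,\rho)$ with a diffuse probability measure $\mu$ of full support. Compactness is not required. A \emph{Poissonian rain} on $T$ is a Poisson process $\cP$ on $T\times(0,\infty)$ with intensity $\lambda\otimes\dd t$, where $\lambda$ is the length measure. Let $\cP_t\subset T$ be the set of points hit by time $t$. The ranked masses of the components of $T\setminus\cP_t$, as $t$ varies, form the \emph{fragmentation} of $T$. For the Brownian CRT, a time reversal turns this process into the standard additive coalescent \cite{AP98}.

\paragraph{The Aldous--Pitman construction.} Let $\Theta$ be the set of sequences $\theta=(\theta_i)_{i\ge0}$ such that
\[
\theta_0\ge0,\qquad \theta_1\ge\theta_2\ge\dots\ge0,\qquad \sum_{i\ge0}\theta_i^2=1,\qquad \theta_0>0\ \text{ or }\ \sum_{i\ge1}\theta_i=\infty .
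\]
With each $\theta\in\Theta$ is associated a random continuum tree $\cT^\theta$, the ICRT \cite{CP00,AP00}, whose definition is recalled in Sec.~\ref{ssec:models}. Aldous \& Pitman \cite{AP00} proved that the fragmentations of these trees give, up to time reversal and time shift, all the nontrivial extreme eternal additive coalescents. The Brownian CRT corresponds to $\theta=(1,0,0,\dots)$.

\paragraph{The Bertoin construction.} Take a Brownian bridge $B^{\rm br}$ and independent uniform variables $(U_i)$ on $[0,1]$. Let $X^\theta$ be the Vervaat transform (the cyclic shift at the infimum) of
\begin{equation}\label{eq:bridge}
\theta_0B^{\rm br}(s)+\sum_{i\ge1}\theta_i\big(\ind_{U_i\le s}-s\big),\qquad 0\le s\le1 .
\end{equation}
Bertoin \cite{Ber00,Ber01} showed that the ranked lengths of the excursions of $s\mapsto X^\theta(s)-ts$ above its running infimum have, as a process in $t$, the law of the fragmentation of $\cT^\theta$.

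Miermont \cite{Mie01} applied the same procedure to Lévy processes. Let $\psi$ be a critical or subcritical branching mechanism with $\int^\infty\dd u/\psi(u)<\infty$, and let $\bN$ be the excursion measure above the infimum of the spectrally positive Lévy process with Laplace exponent $\psi$. Under $\bN$, the height process of the excursion $X^\psi$ codes the $\psi$-Lévy tree $\cT^\psi$ \cite{DLG02,DLG05}. Its mass measure is diffuse with full support, and its total mass is the duration $\zeta$ of $X^\psi$. For $\psi(u)=u^\alpha$, conditioning on $\zeta=1$ gives the $\alpha$-stable tree and the normalized stable excursion. In that case the two fragmentations are known to be equal in law \cite{BH}.

\paragraph{Coupling the two constructions in general.} For the Brownian CRT, Kortchemski \& Thévenin \cite[Theorem 1.1]{KT} turned the equality in law into an almost sure identity. Broutin \& Marckert \cite[Theorem 1.5]{BM23} independently built such a coupling starting from the excursion. The extension to stable trees and to ICRTs is put forward as an open direction in \cite{KT}, where the non-compactness of the cut-tree is identified as an obstacle. Our main result provides this extension for the whole range of parameters. Throughout, a càdlàg path with no negative jumps is identified with its left-continuous version.

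\begin{thm}\label{thm:main}
Let $\cT$ and $X$ be one of the following:
\begin{itemize}
\item[(a)] the ICRT $\cT^\theta$ and the excursion $X^\theta$, for any $\theta\in\Theta$;
\item[(b)] the Lévy tree $\cT^\psi$ and the excursion $X^\psi$ under $\bN$, for any $\psi$ as above;
\item[(c)] the $\alpha$-stable tree and the normalized $\alpha$-stable excursion, for any $\alpha\in(1,2]$.
\end{itemize}
Let $\cP$ be a Poissonian rain on $\cT$. There are a function $F$ and a sequence $\xi$, both measurable with respect to $(\cT,\cP)$, with the following properties.
\begin{itemize}
\item[(i)] $F$ has the law of $X$. Almost surely, for all $t\ge0$, the ranked masses of the components of $\cT\setminus\cP_t$ equal the ranked lengths of the excursions of $s\mapsto F(s)-ts$ above its running infimum.
\item[(ii)] The terms of $\xi$ are i.i.d.\ uniform on $[0,1]$ and independent of $F$. Almost surely $(\cT,\cP)=\Psi(F,\xi)$, for an explicit map $\Psi$ which does not depend on the model.
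\end{itemize}
In particular, if $U$ is an i.i.d.\ uniform sequence independent of $X$, then $\Psi(X,U)$ has the law of $(\cT,\cP)$, and the pair $(F,\xi)$ associated with it is $(X,U)$.
\end{thm}

Thus $\xi$ is exactly the information lost in passing from $(\cT,\cP)$ to $F$. In case (b) the measures are $\sigma$-finite, and the claim on laws is that the image measure of $(F,\xi)$ is the corresponding product measure.

The pathwise part of the theorem uses nothing about the law of the tree.

\begin{thm}\label{thm:general}
Let $T$ be any continuum tree and $\cP$ a Poissonian rain on $T$. There are a lower semicontinuous function $F:[0,1]\to[0,\infty]$ vanishing at $0$ and $1$, and a sequence $\xi$, both measurable with respect to $(T,\cP)$, such that the following hold almost surely.
\begin{itemize}
\item[(i)] For all $t\ge0$, the ranked masses of the components of $T\setminus\cP_t$ equal the ranked lengths of the excursions of $s\mapsto F(s)-ts$ above its running infimum.
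\item[(ii)] $(T,\cP)=\Psi(F,\xi)$.
\item[(iii)] If $\iint d(x,y)^{-1}\mu(\dd x)\mu(\dd y)<\infty$, then $F$ is integrable. Otherwise, no integrable nonnegative lower semicontinuous function vanishing at $0$ and $1$ satisfies (i).
\item[(iv)] If there are $\beta>1$ and $K<\infty$ such that, for all $r>0$, every ball of radius $r$ has mass at most $Kr^\beta$, then $F$ is finite and continuous.
\end{itemize}
\end{thm}

By (iii), the unit segment with Lebesgue measure shows that (iv) fails for $\beta=1$.

The idea comes from finite trees. Give distinct removal times to the edges of a rooted plane tree with $N$ vertices. Prim's algorithm starts from the root $v_1$. It obtains $v_{i+1}$ by crossing, among the edges leaving $\{v_1,\dots,v_i\}$, the one with the latest removal time. If $v_i$ has $k_i$ children, the \emph{Prim path} is $W(i)=\sum_{j\le i}(k_j-1)$. The \L ukasiewicz path is defined in the same way from the depth-first order. Broutin \& Marckert \cite{BM16} showed that Prim's order turns the removal of edges into a discrete form of Bertoin's construction. This was used in \cite{BH,BHT} to obtain convergence in law of the fragmentations of stable Galton--Watson trees and of trees with given degrees.

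It was left unclear in \cite{KT} how to carry this over to continuum trees. Our starting point is that Prim's order is lexicographic, and that in this form it makes sense on any continuum tree. Write $\lhd$ for this order, $\tau(x,y)$ for the time at which $x$ and $y$ are separated, and $h(x)=\mu\{y:y\lhd x\}$. Then for $\mu$-almost every $x$,
\begin{equation}\label{eq:formula}
F(h(x))=\int_{y\lhd x}\tau(x,y)\,\mu(\dd y).
\end{equation}

We identify the law of $(F,\xi)$ through an invariance principle. Call a random plane tree \emph{degree-uniform} if the probability of each tree depends only on its multiset of outdegrees. Gromov-weak convergence means convergence in law of the distances between the root and a sequence of i.i.d.\ points.

\begin{thm}\label{thm:limit}
Let $\bt_n$ be degree-uniform trees with $N_n$ vertices, and let $\sigma_n\to\infty$ be constants with $\sigma_n/N_n\to0$ in probability. Assume that:
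\begin{itemize}
\item[(A)] $\bt_n$, with edges of length $\sigma_n/N_n$ and the uniform measure on vertices, converges Gromov-weakly to a random continuum tree $\cT$;
\item[(B)] its \L ukasiewicz path, with time divided by $N_n$ and space by $\sigma_n$, converges in law to a process $X$ for the $J_1$ topology on $[0,1]$.
\end{itemize}
Then assertions (i) and (ii) of Theorem~\ref{thm:main} hold for $\cT$ and $X$. Moreover, if the removal times are i.i.d.\ exponential with rate $\sigma_n/N_n$, the rescaled Prim path converges in law to $F$, jointly with the distances and separation times between i.i.d.\ uniform vertices.
\end{thm}

For the Brownian CRT, $F$ is the function built in \cite{KT} (Remark~\ref{rk:KT}). The variables $\xi$ play the role of the routings of \cite{ADG19} and of the uniform variables in the convex minorant tree of \cite{BM23}. The idea of recovering distances by counting cuts, without self-similarity, comes from \cite{BHW}.

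\paragraph{Perspectives.} We do not treat the non-compact Lévy trees for which $\int^\infty \dd u/\psi(u)=\infty$. Also, (iv) is only a sufficient condition, and it would be interesting to characterize the trees for which $F$ is continuous.

\paragraph{Overview of the paper.} Section~\ref{sec:prim} constructs Prim's order. Section~\ref{sec:F} defines $F$, studies its regularity and finds its law. Section~\ref{sec:recover} defines $\xi$ and $\Psi$ and finds the law of $\xi$.

\section{The Prim order of a continuum tree}\label{sec:prim}

\subsection{Definitions}

Fix a continuum tree $T$. We write $[x,y]$ for the segment between $x$ and $y$, $x\preceq y$ if $x\in[\rho,y]$, and $x\prec y$ if in addition $x\neq y$. The skeleton is $\bigcup_{x\in T}\,]\rho,x[$. By separability, it contains a countable set $D$ which meets every nondegenerate segment. The skeleton then equals $\bigcup_{y\in D}\,]\rho,y[$, and it carries $\lambda$.

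If $(c,t)\in\cP$, we call $c$ a \emph{cutpoint} and write $t_c=t$. Almost surely, the cutpoints are distinct and so are their times, no cutpoint is a branchpoint or belongs to $D\cup\{\rho\}$, and every nondegenerate segment contains cutpoints.

Let $T^\circ$ be the set of $x\in T$ such that $\cP_t\cap[\rho,x]$ is finite for all $t$ and
\begin{equation}\label{eq:lln}
t^{-1}\#(\cP_t\cap[y,z])\xrightarrow[t\to\infty]{}d(y,z)\qquad\text{for all }y,z\in[\rho,x].
\end{equation}
Each fixed point belongs to $T^\circ$ almost surely, by the law of large numbers and monotonicity. Hence almost surely $T^\circ$ has full mass and contains $D$. It therefore contains the skeleton, and in particular all cutpoints.

Pairs $(T,\cP)$ are considered up to isomorphism. As usual, such a pair is encoded by the law of the subtrees spanned by the root and i.i.d.\ points, together with the rain on them. Measurability refers to this encoding. Results for a fixed tree apply to random trees by conditioning.

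\subsection{Construction of the order}

The \emph{address} of $x\in T^\circ$ is the set $S(x)=\{t_c:c\prec x\}$, which has finitely many points in each bounded interval. Distinct points have distinct addresses, because every nondegenerate segment contains cutpoints. For $x\ne y$ in $T^\circ$, set
\[
\tau(x,y)=\min\big(S(x)\triangle S(y)\big),\qquad x\lhd y\iff\tau(x,y)\in S(y),
\]
and put $\tau(x,x)=\infty$. This is the lexicographic order on the indicator functions of the addresses, so it is a total order. We call it the \emph{Prim order}. Note that $x\prec y$ implies $x\lhd y$.

The \emph{fragment} of $x$ at time $t$ is $C_t(x)=\{y\in T^\circ:\tau(x,y)>t\}$. It consists of the points whose address agrees with $S(x)$ on $[0,t]$, so it is an interval for $\lhd$. For $x,y\in T^\circ\setminus\cP_t$, we have $\tau(x,y)>t$ if and only if $[x,y]\cap\cP_t=\varnothing$. Up to a $\mu$-null set, the fragments are therefore the components of $T\setminus\cP_t$.

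\begin{lem}\label{lem:positive}
Almost surely, every fragment has positive mass and meets $D$. Moreover, $\mu\{y\in C_t(x):y\lhd x\}>0$ for all $x\in T^\circ\setminus\{\rho\}$ and $t\ge0$.
\end{lem}

\begin{proof}
Fix $y\in T$ and $t,r>0$. The ball of radius $r$ around $y$ has positive mass, and the expected proportion of this mass separated from $y$ by time $t$ is at most $tr$. So $\mu(C_t(y))=0$ has probability at most $tr$. Letting $r\to0$ and using monotonicity in $t$, we find that almost surely $\mu(C_t(y))>0$ for all $y\in D\cup\{\rho\}$ and all $t$.

Now let $x\in T^\circ\setminus\{\rho\}$ and $t\ge0$. Choose $y\in D$ with $y\prec x$ and $[y,x[\,\cap\,\cP_t=\varnothing$. Then $y\in C_t(x)$ and $y\lhd x$. The fragment $C_{\tau(x,y)}(y)$ has positive mass, is contained in $C_t(x)$, and lies before $x$. Since $C_t(\rho)$ also contains a point other than $\rho$, all the claims follow.
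\end{proof}

For $x\in T^\circ$ and a fragment $C$, define
\[
h(x)=\mu\{y:y\lhd x\},\qquad a(C)=\mu\{y:y\lhd z\text{ for all }z\in C\},\qquad J(C)=\big(a(C),a(C)+\mu(C)\big).
\]
Lemma~\ref{lem:positive} gives
\begin{equation}\label{eq:position}
a(C)<h(x)\le a(C)+\mu(C)\qquad\text{for all }x\in C\setminus\{\rho\}.
\end{equation}
The intervals $J(C)$ of the fragments at time $t$ are disjoint and have total length $1$. Let $Z_t$ be the complement of their union in $[0,1]$.

Call a family $(Z_t)_{t\ge0}$ of closed subsets of $[0,1]$ \emph{nested} if each set contains $0$ and $1$ and $Z_t=\bigcap_{r>t}Z_r$ for all $t$.

\begin{lem}\label{lem:h}
Almost surely, $(Z_t)$ is nested, $h$ maps $\mu$ to Lebesgue measure, and for $\mu^{\otimes2}$-almost all $x\lhd y$,
\begin{equation}\label{eq:tau}
\tau(x,y)=\min\{t:Z_t\cap[h(x),h(y)]\ne\varnothing\}.
\end{equation}
\end{lem}

\begin{proof}
An inclusion of fragments gives an inclusion of the corresponding intervals. As $r\downarrow t$ we have $C_r(x)\uparrow C_t(x)$, hence $J(C_r(x))\uparrow J(C_t(x))$. So $(Z_t)$ is nested.

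Since $k+1$ i.i.d.\ points are distinct and exchangeable, the last one is the largest with probability $1/(k+1)$. Thus $\int h^k\,\dd\mu=1/(k+1)$ for all $k$, which identifies the image measure.

The set $\bigcup_tZ_t$ is Lebesgue-null. By \eqref{eq:position}, almost every $x$ therefore satisfies $h(x)\in J(C_t(x))$ for all $t$. This yields \eqref{eq:tau}.
\end{proof}

Next we locate the cutpoints. For a cutpoint $c$, write $J(C_{t_c}(c))=(a_c,b_c)$. For $t\ge t_c$, let $C^+_t(c)$ be the set of points whose address agrees with $S(c)\cup\{t_c\}$ on $[0,t]$. It contains points just above $c$, so it is a fragment.

\begin{lem}\label{lem:cut}
We have $t_c=\min\{r:b_c\in Z_r\}$, and $a(C_t^+(c))=b_c$ for all $t\ge t_c$. If $x\notin C_t(\rho)$, then $C_t(x)=C_t^+(c)$, where $c$ is the highest strict ancestor of $x$ in $\cP_t$.
\end{lem}

\begin{proof}
The union of $C_{t_c}(c)$ and $C^+_{t_c}(c)$ is the set of points whose address agrees with $S(c)$ on $[0,t_c)$. It is an interval for $\lhd$, in which $C_{t_c}(c)$ comes first. Hence $a(C^+_{t_c}(c))=b_c$. Before time $t_c$ this union lies in a single fragment, and both of its parts have positive mass. So $b_c\notin Z_r$ for $r<t_c$.

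Every point of $C^+_{t_c}(c)$ is a strict descendant of $c$, so its address contains $S(c)\cup\{t_c\}$. It follows that $C_t^+(c)$ is the first fragment at time $t$ inside $C^+_{t_c}(c)$, and $a(C_t^+(c))=b_c$. The last assertion follows from the definition of addresses.
\end{proof}

\section{Defining the Bertoin function from the fragmentation}\label{sec:F}

\subsection{The function $F$ codes the fragmentation}

Let $\cE$ be the set of lower semicontinuous functions $f:[0,1]\to[0,\infty]$ with $f(0)=f(1)=0$. For $f\in\cE$, set
\[
Z_t(f)=\{s\in[0,1]: f(s)-ts\le f(u)-tu\text{ for all }u\le s\}.
\]
This is a nested family. The \emph{excursion intervals} of $s\mapsto f(s)-ts$ above its running infimum are the components of $[0,1]\setminus Z_t(f)$.

\begin{lem}\label{lem:coding}
The map $f\mapsto(Z_t(f))_{t\ge0}$ is a bijection from $\cE$ onto the set of nested families. Its inverse is given by
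\begin{equation}\label{eq:inverse}
f(s)=\int_0^\infty\big(s-g_r(s)\big)\,\dd r,\qquad\text{where } g_r(s)=\max(Z_r\cap[0,s]).
\end{equation}
\end{lem}

\begin{proof}
Take a nested family and define $f$ by \eqref{eq:inverse}. Each $g_r$ is nondecreasing and right-continuous, so $f\in\cE$ by Fatou's lemma. Write
\[
f(s)-ts=A(s)-B(s),\qquad A(s)=\int_t^\infty(s-g_r(s))\,\dd r,\qquad B(s)=\int_0^tg_r(s)\,\dd r .
\]
The function $A$ is nonnegative and vanishes exactly on $Z_t$. The function $B$ is nondecreasing and satisfies $B(g_t(s))=B(s)$. Hence the minimum of $A-B$ on $[0,s]$ is $-B(s)$, and $Z_t(f)=\{A=0\}=Z_t$.

Conversely, take $f\in\cE$, define $g_t$ from $Z_t(f)$, and set $I_t(s)=\min_{u\le s}(f(u)-tu)$. The largest minimizer is $g_t(s)$. So $t\mapsto I_t(s)$ is concave and Lipschitz, with supergradient $-g_t(s)$, and $I_0(s)=0$. Therefore
\[
\int_0^t(s-g_r(s))\,\dd r=ts+I_t(s)=\min_{u\le s}\big(f(u)+t(s-u)\big).
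\]
By lower semicontinuity, the right-hand side increases to $f(s)$ as $t\to\infty$.
\end{proof}

We define $F$ as the unique element of $\cE$ such that $Z_t(F)=Z_t$ for all $t$, where $(Z_t)$ is the family of Lemma~\ref{lem:h}. Its excursion intervals at level $t$ are the intervals $J(C)$, of length $\mu(C)$. This proves Theorem~\ref{thm:general}~(i). For almost every $x$ and all $r$ we have $h(x)-g_r(h(x))=\mu\{y\lhd x:\tau(x,y)>r\}$, and integrating in $r$ gives \eqref{eq:formula}.

\begin{rk}\label{rk:KT}
Let $c_1\prec c_2\prec\cdots$ be the ancestors of $x$ which, at the time they are cut, lie in the fragment of $x$. The set $\{y\lhd x\}$ is the disjoint union of the fragments $C_{t_{c_k}}(c_k)$. If $m_k$ denotes their masses, \eqref{eq:formula} reads $F(\sum_km_k)=\sum_kt_{c_k}m_k$. This is the formula produced by the Pac-Man algorithm \cite[Sec.~3.5]{KT}.
\end{rk}

\subsection{Integrability and continuity of $F$}

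Let $m_1(t)\ge m_2(t)\ge\cdots$ be the masses of the fragments at time $t$.

\begin{proof}[Proof of Theorem~\ref{thm:general} (iii)]
If $f\in\cE$ has excursion lengths $(m_i(t))$ for all $t$, then \eqref{eq:inverse} gives
\[
\int_0^1f(s)\,\dd s=\frac12\int_0^\infty\sum_im_i(t)^2\,\dd t=\frac Q2,\qquad\text{where } Q=\iint\tau(x,y)\,\mu(\dd x)\mu(\dd y).
\]
For fixed $x\neq y$, the variable $\tau(x,y)$ is exponential with rate $d(x,y)$. So $\E[Q]$ is the energy $\iint d^{-1}\dd\mu\,\dd\mu$, and the first claim follows.

For the second we use the argument of Jeulin's lemma. Suppose that $\{Q\le M\}$ has probability $p>0$ for some finite $M$. Then
\[
\E[\tau(x,y)\ind_{Q\le M}]\ge\int_0^\infty\big(p-t\,d(x,y)\big)_+\dd t=\frac{p^2}{2d(x,y)} .
\]
Integrating in $x$ and $y$ bounds the energy by $2M/p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} (iv)]
Fixed points $y_1,\dots,y_k$ all belong to $C_t(x)$ with probability at most $\prod_ie^{-td(x,y_i)/k}$. By the assumption on balls,
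\[
\E\big[m_1(t)^{k+1}\big]\le\int\Big(\int e^{-td(x,y)/k}\mu(\dd y)\Big)^k\mu(\dd x)=O(t^{-\beta k}).
\]
Taking $k$ with $\beta k>k+1$, we obtain $\int_0^\infty m_1(r)\,\dd r<\infty$ almost surely. The integrand in \eqref{eq:inverse} is at most $m_1(r)$. It is continuous in $s$, except at the right endpoints of the excursion intervals at level $r$. By dominated convergence, it is enough to show that no point is such a right endpoint for two values of $r$.

For $y\in D$, let $G_t(y)=\{z\succeq y:[y,z[\,\cap\,\cP_t=\varnothing\}$. This subtree contains a point $z\succ y$ of $T^\circ$, and hence the fragment $C_{\tau(y,z)}(z)$. So it has positive mass. A subtree of finite length $L$ is covered by at most $1+2L/r$ balls of radius $r$, so it has zero mass because $\beta>1$. Thus $G_t(y)$ has infinite length. As it depends only on the rain up to time $t$, almost surely it contains a cutpoint $c$ with $t<t_c\le t'$, for all $y\in D$ and all rationals $t<t'$.

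A point which is a right endpoint at two levels is one at all intermediate levels. There would then be fragments $C'\subset C$, at rational times $t'>t$, whose intervals have the same right endpoint. Take $y\in D\cap C'$ and $c$ as above. The fragment $C^+_{t'}(c)$ is contained in $C$, comes after $C'$, and has positive mass. This is a contradiction.
\end{proof}

\subsection{The function $F$ is the limit of the Prim path}\label{ssec:limit}

We now work under the assumptions of Theorem~\ref{thm:limit}, and often drop the index $n$. For $j\ge2$, let $v_{q(j)}$ be the parent of $v_j$, and let $t_j$ be the removal time of the edge between them. Set $t_1=0$ and
\[
a_j=\max\{m<j:t_m<t_j\},\qquad K_t(i)=\#\{j\ge2:q(j)\le i,\ t_j\le t\},\qquad X_n(s)=\sigma_n^{-1}W(\lfloor Ns\rfloor).
\]
The next lemma is essentially contained in \cite{BM16,BH,BHT}. We prove it in the form that we need.

\begin{lem}\label{lem:discrete}
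\begin{itemize}
\item[(i)] Prim's algorithm lists the vertices in the lexicographic order of their addresses, the address of a vertex being the set of removal times on its ancestral line. The components at time $t$ are blocks of consecutive indices, which start at the indices $j$ with $t_j\le t$.
\item[(ii)] The path $W-K_t$ reaches a new strict minimum exactly at the last indices of these blocks, and its minimum then decreases by $1$.
\item[(iii)] $W$ has the law of the \L ukasiewicz path. In probability, $\sigma_n^{-1}K_t(\lfloor Ns\rfloor)\to ts$ uniformly for $s\in[0,1]$ and bounded $t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that the earliest edge $e$ on the path between $x$ and $y$ lies on the ancestral line of $y$. From the visit of their last common ancestor until the visit of $x$, some edge of this path leading towards $x$ is available, and it is preferred to $e$. So $x$ is visited before $y$. The components are therefore intervals for the order, and each starts with its root.

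(ii) On a block, the increments of $W-K_t$ are the outdegrees in that component minus one, listed with parents before children. Their partial sums are nonnegative until the last one, which equals $-1$.

(iii) Order the edges by the index of their parent, and then from left to right. Let $w_1,\dots,w_{N-1}$ be their removal times in this order. Given the unordered set of times, the map from edge-labelled plane trees to pairs $(W,(w_j))$, made of a \L ukasiewicz path and an ordering of the times, is a bijection. Indeed, the tree is rebuilt by running the algorithm, which has $W(i)+1$ available edges after $i$ steps. This bijection preserves the multiset of outdegrees. Since $\bt_n$ is degree-uniform, $W$ has the law of the \L ukasiewicz path, and given $W$ the $w_j$ are i.i.d.\ exponential with rate $\sigma_n/N$.

Given $W$, the variable $K_t(i)=\#\{j\le i+W(i):w_j\le t\}$ is thus binomial with success probability $1-e^{-t\sigma_n/N}$. By (B), $\max|W|/N\to0$ in probability. This gives the convergence for fixed $(s,t)$, and monotonicity in both variables makes it uniform.
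\end{proof}

Let $(V_i)$ be i.i.d.\ uniform on $[0,1]$ and independent of everything else. Given the tree and the times, the vertices $x_i^n=v_{\lceil NV_i\rceil}$ are i.i.d.\ uniform. For $i\ne l$, let $j=j_{il}$ be such that the earliest edge between $x^n_i$ and $x^n_l$ joins $v_j$ to its parent. This is well defined with probability tending to $1$. Similarly, let $(x_i)$ be i.i.d.\ points of $\cT$, and let $c=c_{il}$ be the first cutpoint on $[x_i,x_l]$. With $d_n$ the rescaled graph distance, set
\[
Y_n=\Big(V_i,\ d_n(x_i^n,x_l^n),\ t_j,\ \frac{a_j}N,\ \frac{q(j)}N,\ \frac jN\Big)_{i\ne l},\qquad
Y=\big(h(x_i),\ d(x_i,x_l),\ t_c,\ a_c,\ h(c),\ b_c\big)_{i\ne l}.
\]

\begin{lem}\label{lem:sample}
$Y_n$ converges in law to $Y$ for the product topology.
\end{lem}

\begin{proof}
View the edges of $\bt_n$ as segments of length $\sigma_n/N$, and their removal times as the first times at which they are hit by a Poissonian rain. Fix $k$. For a nonempty set $A\subset\{1,\dots,k\}$, consider the points whose descendants among the first $k$ samples are exactly those indexed by $A$. They form a segment, possibly empty, whose length is a continuous function of the distances between the root and the samples.

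By (A) and Skorokhod's theorem, we may assume that these lengths converge almost surely. We may also generate the rain on the segment $A$, for all $n$ and in the limit, by restricting a single Poisson process on $\mathbb R_+^2$. Up to any fixed time and for $n$ large, the spanned subtrees then carry the same marks, with the same times and ancestral relations, and these marks lie on distinct edges of $\bt_n$. By Lemma~\ref{lem:discrete}~(i), the separation times and the relative Prim order of the vertices $x^n_i$ and $v_{q(j_{il})}$, for $i,l\le k$, eventually coincide with those of the points $x_i$ and $c_{il}$.

The numbers $h(x_i)$, $h(c)$, $a_c$ and $b_c$ are the masses of the sets of points $y$ such that, respectively,
\[
y\lhd x_i;\qquad y\lhd c;\qquad y\lhd c\text{ and }\tau(y,c)\le t_c;\qquad y\lhd c\text{ or }\tau(y,c)>t_c .
\]
The block of $v_{q(j)}$ at time $t_j$ is $\{a_j,\dots,j-1\}$. So the same descriptions, with $v_{q(j)}$ and $t_j$ in place of $c$ and $t_c$, give $V_i$, $q(j)/N$, $a_j/N$ and $j/N$ up to an error $1/N$. Each of these masses is within $(k-2)^{-1/2}$ in $L^2$ of the corresponding empirical frequency among the $k-2$ other samples, for every $n$ and in the limit. We have just shown that the frequencies converge, jointly with the distances and the times. Letting $k\to\infty$ concludes the proof.
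\end{proof}

\begin{prop}\label{prop:limit}
$F$ has the law of $X$, and $(X_n,Y_n)$ converges in law to $(F,Y)$.
\end{prop}

\begin{proof}
The sequence $(X_n,Y_n)$ is tight by (B) and the two previous lemmas. Let $(X',Y)$ be a subsequential limit. Then $X'$ has the law of $X$. It is nonnegative, vanishes at $0$ and $1$, and has no negative jumps, so its left-continuous version belongs to $\cE$.

By Skorokhod's theorem, we may assume that this convergence and that of Lemma~\ref{lem:discrete}~(iii) hold almost surely. Extending the probability space, we may also assume that $Y$ is built from a triple $(\cT,\cP,(x_i))$. It suffices to prove that $X'=F$, that is, by Lemma~\ref{lem:coding}, that $Z_t(X')=Z_t$ for all $t$.

The points $u_i=h(x_i)$ are dense in $[0,1]$. The function $I_t(s)=\inf_{u\le s}(X'(u)-tu)$ is continuous in $s$, and it is the uniform limit of the rescaled running minimum of $W-K_t$.

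\emph{Step 1: $Z_t\subset Z_t(X')$.} Take $s\in Z_t\cap(0,1)$, $r>t$ and $u_i<s<u_l$. By \eqref{eq:tau}, $\tau(x_i,x_l)<r$. So for $n$ large, $x^n_i$ and $x^n_l$ lie in different blocks at time $r$, and $W-K_r$ reaches a new minimum between their indices. A limit point $s'\in[u_i,u_l]$ of the rescaled times of these minima satisfies $X'(s'-)-rs'\le I_r(s')$. Hence $s'\in Z_r(X')$. Letting $u_i$ and $u_l$ tend to $s$, and then $r\downarrow t$, we obtain $s\in Z_t(X')$.

\emph{Step 2: $Z_t(X')\subset Z_t$.} Suppose that $u_i$ and $u_l$ lie in the same component of $[0,1]\setminus Z_r$. Then $\tau(x_i,x_l)>r$, so for $n$ large $x^n_i$ and $x^n_l$ lie in the same block at time $r$. This gives $I_r(u_i)=I_r(u_l)$. Thus $I_r$ is locally constant outside $Z_r$.

Now let $s\in Z_t(X')$ with $s>0$, and let $r>t$. For every $u<s$,
\[
I_r(u)\ge I_t(u)-(r-t)u>I_t(s)-(r-t)s=X'(s-)-rs\ge I_r(s).
\]
So $I_r$ is not constant near $s$, and $s\in Z_r$. As $r>t$ is arbitrary, $s\in Z_t$.
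\end{proof}

Together with Theorem~\ref{thm:general}~(i), this proves Theorem~\ref{thm:limit} except for assertion (ii).

\subsection{Proof of Theorem \ref{thm:main} (i)}\label{ssec:models}

For each model, we exhibit trees which satisfy the assumptions of Theorem~\ref{thm:limit}.

\paragraph{Inhomogeneous continuum random trees.} We first recall the construction of $\cT^\theta$. Each point $(u,v)$ of a Poisson process with intensity $\theta_0^2$ on $\{0<v<u\}$ gives a breakpoint $u$ with joinpoint $v$. For each $i\ge1$, take an independent Poisson process with rate $\theta_i$ on $\mathbb R_+$. Its first point is a joinpoint, shared by all its later points, which are breakpoints. Break $\mathbb R_+$ at the breakpoints, graft the piece starting at each breakpoint onto the corresponding joinpoint, and take the completion, rooted at $0$. The mass measure is the limit of the empirical measures of the tips of the pieces. It is diffuse and has full support \cite{AP00,BR}.

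For a probability vector $p$ on $\{1,\dots,n\}$, the $p$-tree is the random rooted labelled tree in which a tree with outdegrees $(\Delta_i)$ has probability $\prod_ip_i^{\Delta_i}$. Its vector of outdegrees is multinomial with parameters $n-1$ and $p$. Ordering the children of each vertex uniformly and erasing the labels gives a degree-uniform plane tree. We use three known results.
\begin{itemize}
\item[(F1)] Let $p^n$ be ranked probability vectors with $\|p^n\|_2\to0$ and $p^n_i/\|p^n\|_2\to\theta_i$ for all $i\ge1$. Then the $p^n$-tree, with edge length $\|p^n\|_2$ and measure $p^n$, converges Gromov-weakly to $\cT^\theta$ \cite{CP00,AP00}.
\item[(F2)] Consider exchangeable vectors of length $n$. Suppose that, in probability, their sum and their minimum tend to $0$, their sum of squares tends to $1$, and their $i$-th largest term tends to $\theta_i$ for all $i\geq 1$. Then their partial sum processes converge in law to \eqref{eq:bridge} \cite[Theorem 16.23]{Kal02}.
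\item[(F3)] For $\theta\in\Theta$, the bridge \eqref{eq:bridge} attains its infimum at a unique time and is continuous at that time \cite{Ber01}, \cite[Theorem 2]{AU}.
\end{itemize}

Set $\varepsilon_n=1/(\theta_0\sqrt n)$ if $\theta_0>0$, and $\varepsilon_n=n^{-1/3}$ otherwise. Put $\sigma_n=n\varepsilon_n$, so that $n/\sigma_n^2\to\theta_0^2$. With $L_n=\lfloor\log n\rfloor$ and $\delta_n=\varepsilon_n\sum_{1\le i\le L_n}\theta_i\to0$, define for $n$ large
\[
p^n_i=\varepsilon_n\theta_i\ind_{i\le L_n}+\frac{1-\delta_n}n,\qquad1\le i\le n .
\]
Then $\|p^n\|_2^2=\varepsilon_n^2\sum_{1\le i\le L_n}\theta_i^2+(1-\delta_n^2)/n\sim\varepsilon_n^2$, and $p_i^n/\varepsilon_n\to\theta_i$. The total variation distance between $p^n$ and the uniform measure is at most $\delta_n$. So (F1) gives (A).

The mean and variance of the binomial law give
\[
\E\sum_{i\le L_n}(\Delta_i-1-\sigma_n\theta_i)^2=O(n\delta_n+L_n)=o(\sigma_n^2).
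\]
The variables $\Delta_i$ with $i>L_n$ are exchangeable and have bounded moments of all orders, and any two of them converge in law to independent Poisson variables of mean $1$. Hence, in probability,
\[
n^{-1}\sum_{i>L_n}(\Delta_i-1)^2\to1,\qquad n^{-1/2}\max_{i>L_n}\Delta_i\to0 .
\]
It follows that (F2) applies to a uniform permutation of $((\Delta_i-1)/\sigma_n)_{i\le n}$. By the cycle lemma, shifting the resulting walk at its first minimum gives a path with the law of the rescaled \L ukasiewicz path. By (F3), this shift is almost surely continuous at the limiting bridge. This gives (B) with $X=X^\theta$.

\paragraph{Lévy trees.} Our constructions apply to a tree of total mass $\zeta$, with $[0,\zeta]$ in place of $[0,1]$. If distances are multiplied by $\kappa$ and masses by $m$, then the times of the rain are divided by $\kappa$, and by \eqref{eq:inverse}
\begin{equation}\label{eq:scaling}
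F\quad\text{becomes}\quad s\mapsto(m/\kappa)F(s/m).
\end{equation}

Let $\gamma_n=\lceil\psi'(n)\rceil$, which tends to infinity. Then $\varphi_n(s)=s+\psi(n(1-s))/(n\gamma_n)$ is the generating function of an offspring law with mean at most $1$. Let $W^n$ and $H^n$ be the \L ukasiewicz walk and the height process of a sequence of independent Galton--Watson trees with this law. We use the following result of Duquesne \& Le Gall \cite[Theorems 2.1.1 and 2.3.1, Corollary 2.5.1 and its proof]{DLG02}. Suppose that $n^{-1}W^n(n\gamma_n)$ converges in law to the $\psi$-Lévy process at time $1$, and that
\[
\liminf_{n\to\infty}\big(\varphi_n^{\circ\lfloor\delta\gamma_n\rfloor}(0)\big)^n>0\qquad\text{for all }\delta>0 .
\]
Then $\big(n^{-1}W^n(\lfloor n\gamma_n\cdot\rfloor),\gamma_n^{-1}H^n(\lfloor n\gamma_n\cdot\rfloor)\big)$ converges in law to the Lévy process and its height process.

The first condition holds because $(e^{u/n}\varphi_n(e^{-u/n}))^{n\gamma_n}\to e^{\psi(u)}$ for all $u\ge0$. For the second, $z_k=n(1-\varphi_n^{\circ k}(0))$ satisfies $z_{k+1}=z_k-\psi(z_k)/\gamma_n$. Since $\psi$ is increasing, $\int_{z_k}^\infty\dd u/\psi(u)\ge k/\gamma_n$. So $z_{\lfloor\delta\gamma_n\rfloor}$ is bounded in $n$, as required.

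Take $0<a<b$ which are not atoms of $\bN(\zeta\in\cdot)$ and satisfy $\bN(a<\zeta<b)>0$. Let $\bt_n$ be the first tree in the sequence whose size lies in $(an\gamma_n,bn\gamma_n)$. It is a Galton--Watson tree conditioned on its size, so it is degree-uniform.

The excursion intervals of the Lévy process above its infimum have dense union. The process is continuous at their endpoints and is bounded away from its infimum on their compact subsets. Its infimum decreases immediately before and immediately after each of them. In a Skorokhod representation, each excursion interval is therefore the limit of the rescaled time intervals of discrete trees, and on a bounded time range all trees of macroscopic size arise in this way. Hence the size, \L ukasiewicz path and height process of $\bt_n$ converge jointly, after rescaling, to their counterparts under $\bN(\,\cdot\mid a<\zeta<b)$.

The graph distance between the vertices with depth-first indices $i<j$ differs from $H^n(i)+H^n(j)-2\min_{[i,j]}H^n$ by at most $2$. So (A) and (B) hold with $\sigma_n=n$. The limits are $\cT^\psi$ with distances and masses divided by $\zeta$, and $X^\psi(\zeta\,\cdot)$. By \eqref{eq:scaling} and Proposition~\ref{prop:limit}, $F(\zeta\,\cdot)$ and $X^\psi(\zeta\,\cdot)$ have the same law under $\bN(\,\cdot\mid a<\zeta<b)$. Varying $a$ and $b$ identifies their joint laws with $\zeta$, which settles case (b).

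\paragraph{Stable trees.} Let $\psi(u)=u^\alpha$. Under $\bN(\,\cdot\mid a<\zeta<b)$, rescaling $\cT^\psi$ with $m=1/\zeta$ and $\kappa=\zeta^{1/\alpha-1}$ gives the stable tree. By \eqref{eq:scaling} and case (b), its function $F$ has the law of $\zeta^{-1/\alpha}X^\psi(\zeta\,\cdot)$, which is the normalized stable excursion. \qed

\section{Recovering the tree and its rain}\label{sec:recover}

\subsection{From the function and the routings to the tree}

Let $T$ again be an arbitrary continuum tree. Let $\cB(F)$ be the set of nonzero left endpoints of the excursion intervals of $F$, at all levels. We call them \emph{split points}. By Lemma~\ref{lem:cut}, $c\mapsto b_c$ is a bijection from the cutpoints onto $\cB(F)$. For $b=b_c$, both $t_c$ and $a_c$ can be read from $F$, since they equal
\[
t(b)=\min\{r:b\in Z_r(F)\}\qquad\text{and}\qquad a(b)=\max\big(Z_{t(b)}(F)\cap[0,b)\big).
\]
The remaining datum is the position of $c$ in the fragment below it. We record it by the \emph{routing variable}
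\[
\xi_{b_c}=\frac{h(c)-a_c}{b_c-a_c}\in(0,1].
\]
By Lemma~\ref{lem:cut}, every split point is of the form $g_r(s)$ with $r,s$ rational and $s\notin Z_r(F)$. A fixed list of the pairs of rationals thus enumerates $\cB(F)$ measurably, and turns $(\xi_b)_{b\in\cB(F)}$ into a sequence $\xi$.

\medskip\noindent\textbf{The map $\Psi$.} For $b\in\cB(F)$ put $\omega(b)=a(b)+\xi_b\,(b-a(b))$. For $u\in(0,1]$ put $\ell_t(u)=\sup(Z_t(F)\cap[0,u))$, and set $\ell_t(0)=0$. Given $u$ and $t$, consider the sequence
\[
b^1=\ell_t(u),\qquad b^{k+1}=\ell_t(\omega(b^k)),
\]
stopped as soon as a term is not a split point. Let $\Sigma_t(u)$ be the set of split points that it visits, and define
\[
\delta(u,v)=\limsup_{t\to\infty,\ t\in\mathbb N}\ t^{-1}\#\big(\Sigma_t(u)\triangle\Sigma_t(v)\big).
\]
The tree of $\Psi(F,\xi)$ is the completion of $\cB(F)$ for the distance $\delta(\omega(b),\omega(b'))$. Let $\pi(u)$ be the point of this completion at distance $\delta(u,\omega(b))$ from each $b\in\cB(F)$. The root is $\pi(0)$, the mass measure is the image of Lebesgue measure by $\pi$, and the rain is $\{(b,t(b)):b\in\cB(F)\}$. The next proof shows in particular that all this is almost surely well defined.

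\begin{proof}[Proof of Theorem~\ref{thm:general} (ii)]
By construction, $\omega(b_c)=h(c)$. For $x\in T^\circ$, \eqref{eq:position} gives $\ell_t(h(x))=a(C_t(x))$. This equals $0$ if $x$ has no strict ancestor in $\cP_t$. Otherwise, by Lemma~\ref{lem:cut}, it equals $b_c$ for the highest such ancestor $c$, and the sequence continues from $h(c)$. Since $c\in T^\circ$, induction yields
\[
\Sigma_t(h(x))=\{b_c:c\in\cP_t,\ c\prec x\}.
\]
By \eqref{eq:lln}, $\delta(h(x),h(y))=d(x,y)$ for all $x,y\in T^\circ$. The cutpoints are dense, so $b_c\mapsto c$ extends to an isometry from the completion of $\cB(F)$ onto $T$. This isometry maps the rain onto $\cP$, and $\pi(h(x))$ to $x$ for each $x\in T^\circ$. It preserves the root because $h(\rho)=0$, and the mass measure by Lemma~\ref{lem:h}.
\end{proof}

\subsection{The routings are independent and uniform}

We return to the setting of Sec.~\ref{ssec:limit}. Let $\cG$ be the $\sigma$-field generated by $(k_i)$ and $(t_j)$. The vertex $v_i$ has $k_i$ \emph{slots} for its children. We order all slots by $i$, and then from left to right. For $j\ge2$, let $A_j=\{a_j,\dots,j-1\}$. Consider the slots of the vertices of $A_j$ which hold an edge with time at most $t_j$. Let $M_j$ be their number, and let $R_j$ be the rank among them of the slot of $v_j$. Then
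\begin{equation}\label{eq:rank}
M_j=K_{t_j}(j-1)-K_{t_j}(a_j-1),\qquad K_{t_j}(q(j)-1)<R_j+K_{t_j}(a_j-1)\le K_{t_j}(q(j)).
\end{equation}

\begin{lem}\label{lem:ranks}
The $M_j$ are $\cG$-measurable. Given $\cG$, the $R_j$ are independent, and $R_j$ is uniform on $\{1,\dots,M_j\}$.
\end{lem}

\begin{proof}
Given $\cG$, the labelled tree is determined by a bijection from $\{2,\dots,N\}$ to the slots such that $q(j)<j$ for all $j$. For such a bijection, Prim's algorithm visits $v_1,\dots,v_N$ in this order if and only if $t_m>t_j$ whenever $q(j)<m<j$. This means that $q(j)\in A_j$ for all $j$. The admissible bijections give distinct labelled plane trees with the same outdegrees and the same set of times. They are therefore equally likely.

We list them by assigning slots to the indices $j$ in decreasing order of $t_j$. When $j$ is treated, the indices already placed are the $m$ with $t_m>t_j$. Each of them occupies a slot in its own block at time $t_j$, because this block contains $A_m$. Now $A_j$ is one of these blocks, and all its elements but the first have been placed. So exactly $\sum_{i\in A_j}k_i-|A_j|+1$ slots are free for $j$, whatever the earlier choices were. These are the slots of $A_j$ which end up holding an edge with time at most $t_j$, so their number is $M_j$. Hence $(R_j)$ is a bijection from the admissible assignments onto $\prod_j\{1,\dots,M_j\}$.
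\end{proof}

\begin{prop}\label{prop:uniform}
Under the assumptions of Theorem~\ref{thm:limit}, given $F$, the variables $(\xi_b)_{b\in\cB(F)}$ are i.i.d.\ uniform on $[0,1]$.
\end{prop}

\begin{proof}
Write $j=j_{il}$ and $c=c_{il}$. By \eqref{eq:rank} and Lemma~\ref{lem:discrete}~(iii), jointly with the convergence of Proposition~\ref{prop:limit},
\[
\frac{M_j}{\sigma_n}\to t_c(b_c-a_c)>0,\qquad \frac{R_j}{\sigma_n}\to t_c(h(c)-a_c).
\]
Thus $M_j\to\infty$ and $R_j/M_j\to\xi_{b_c}$.

Fix $k$, and consider the $k-1$ pairs $(i,l)$ for which $V_i<V_l$ are consecutive among $V_1,\dots,V_k$. By Lemma~\ref{lem:discrete}~(i), $j_{il}$ minimizes $t_j$ over $\lceil NV_i\rceil<j\le\lceil NV_l\rceil$. So these $k-1$ indices are distinct. Like $X_n$, they are measurable with respect to $\cG$ and $(V_i)$. Let $\cB_k$ be the set of the $k-1$ corresponding split points in the limit. Passing to the limit in Lemma~\ref{lem:ranks} shows that, given $(F,\cB_k)$, the variables $(\xi_b)_{b\in\cB_k}$ are i.i.d.\ uniform.

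Let $E_k$ be the event that the first $m$ split points belong to $\cB_k$. For bounded measurable functions $\phi$ and $\chi$, we obtain
\[
\E\big[\phi(F)\chi(\xi_1,\dots,\xi_m)\ind_{E_k}\big]=\E\big[\phi(F)\ind_{E_k}\big]\int_{[0,1]^m}\chi .
\]
A split point $b_c$ belongs to $\cB_k$ as soon as each of the consecutive fragments $C_{t_c}(c)$ and $C^+_{t_c}(c)$ contains one of $x_1,\dots,x_k$. Both have positive mass, so the probability of $E_k$ tends to $1$. Letting $k\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main} and~\ref{thm:limit}]
Proposition~\ref{prop:uniform} and Theorem~\ref{thm:general}~(ii) give assertion (ii) under the assumptions of Theorem~\ref{thm:limit}, which is now proved. These assumptions were checked in Sec.~\ref{ssec:models}, so case (a) of Theorem~\ref{thm:main} follows.

The routing variables do not change when distances and masses are rescaled. Hence, for a Lévy tree, they are i.i.d.\ uniform given $F(\zeta\,\cdot)$ under each measure $\bN(\,\cdot\mid a<\zeta<b)$. Varying $a$ and $b$ shows that they are i.i.d.\ uniform given $\zeta$ and $F(\zeta\,\cdot)$, that is, given $F$. This is case (b), and case (c) follows by rescaling as before.

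Finally, $(X,U)$ has the law of $(F,\xi)$. The last sentence of Theorem~\ref{thm:main} therefore follows from the identity $\Psi(F,\xi)=(\cT,\cP)$.
\end{proof}

\end{document}
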